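\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}

\title{On the ergodic closing lemma inside $C^1$-generic homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma\~n\'e's ergodic closing lemma approximates the ergodic measures of a $C^1$-generic
diffeomorphism by periodic orbits. Bonatti conjectured that if the measure is carried by a
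homoclinic class, isolated or not, then these orbits can be found in the class. We prove the
conjecture for every Lyapunov stable class in dimension three, and for every Lyapunov stable
class far from homoclinic tangencies in any dimension. Far from tangencies, we also prove it
for an arbitrary class when the support of the measure contains a periodic point.
\end{abstract}

\section{Introduction}

Much of $C^1$ dynamics rests on the principle that periodic orbits detect all invariant
measures. Its source is the ergodic closing lemma, which Ma\~n\'e proved in his work on the
stability conjecture~\cite{M}. Abdenur, Bonatti and Crovisier~\cite{ABC} gave its generic form:
each ergodic measure of a $C^1$-generic diffeomorphism is a limit of periodic measures.
However, a generic diffeomorphism may have infinitely many homoclinic classes. The periodic
orbits that approximate a measure of one class may then all belong to other classes, and give
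no information on the class one started from.

\begin{question}[Conjecture 2 in~\cite{B}]\label{q}
For $C^1$-generic $f$, is every ergodic measure supported on a homoclinic class $H(p)$ a limit
of periodic measures supported on $H(p)$?
\end{question}

The answer is positive for isolated classes~\cite{ABC}, and for hyperbolic measures whose
stable and unstable Oseledets spaces form a dominated splitting~\cite{ABC,C2}. Non-hyperbolic
measures have been treated for one-dimensional center under additional geometric assumptions,
such as minimality of the strong foliations~\cite{BZ,DGS}. For general classes,
Wang~\cite{W1,W2} proved that a lack of hyperbolicity is detected by weak periodic orbits
inside the class, and this led to the non-hyperbolic measures of~\cite{CCGWY}. Those orbits
follow an uncontrolled part of a weak set, not a prescribed measure. The recent comparison of
the periodic and ergodic Lyapunov spectra of a class in~\cite{DGWY} still assumes isolation.

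In this paper we answer Question~\ref{q} for all Lyapunov stable classes in dimension three and
for all Lyapunov stable classes far from tangencies. In dimension three, such classes are
non-isolated for a locally generic set of diffeomorphisms~\cite{BLY}, and we assume no
domination on them. We do not settle the conjecture in full; the cases left open are described
after Theorem~A.

The main difficulty is to make the unstable manifold of $p$ reach a periodic orbit that
approximates the measure. Such an orbit may have a very small stable manifold, and it comes back
very close to itself, which leaves little room to perturb.

\section{Precise statements}

Let $M$ be a closed Riemannian manifold of dimension $d$ and let $f\in\diff^1(M)$. We write
$x\dashv y$ if $\e$-pseudo-orbits lead from $x$ to $y$ for every $\e>0$. For a hyperbolic
periodic point $p$, we denote by $H(p)$ its homoclinic class, by $\C(p)$ its chain recurrence
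class and by $p_g$ its continuation. Its \emph{index} is its stable dimension. The class $H(p)$
is \emph{Lyapunov stable} if it has arbitrarily small forward invariant neighborhoods. We say
that $f$ is \emph{far from tangencies} if it is not a $C^1$ limit of diffeomorphisms with a
homoclinic tangency. An invariant bundle is \emph{expanded} if it is uniformly expanded.
We write $\m(A)=\|A^{-1}\|^{-1}$.

We identify a periodic orbit with the pair formed by its invariant probability measure and its
support, and we use the weak$^*$ and Hausdorff topologies on such pairs. An ergodic measure
$\mu$ is \emph{approximated inside $H(p)$} if $(\mu,\supp\mu)$ is a limit of periodic orbits
contained in $H(p)$.

\begin{maintheorem}
For $C^1$-generic $f\in\diff^1(M)$, an ergodic measure $\mu$ supported on a homoclinic class
$H(p)$ is approximated inside $H(p)$ in each of the following cases.
\begin{enumerate}
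\item $H(p)$ is Lyapunov stable and $d\le3$.
\item $H(p)$ is Lyapunov stable and $\mu$ has at most two non-negative Lyapunov exponents,
counted with multiplicity.
\item $H(p)$ is Lyapunov stable and $f$ is far from tangencies.
\item $f$ is far from tangencies and $\supp\mu$ carries some hyperbolic ergodic measure, for
instance a periodic one.
\end{enumerate}
\end{maintheorem}

The closure of the set of periodic measures of a generic homoclinic class is
convex~\cite{ABCDW,ABC}. The ergodic decomposition therefore gives the following.

\begin{corollary}
Let $f$ be $C^1$-generic, with $d\le3$ or far from tangencies, and let $H(p)$ be Lyapunov
stable. Then the periodic measures of $H(p)$ are dense among all its invariant measures.
In particular, if the averages of a continuous function on the periodic orbits of $H(p)$ are
bounded above by a negative constant, then its Birkhoff sums tend to $-\infty$ uniformly on
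$H(p)$.
\end{corollary}

From now on, $f$ is generic, $\mu$ is a non-periodic ergodic measure on $H(p)$, and
$K=\supp\mu$. We may choose $p$ of minimal index in its class, and we denote its orbit by $P$.

Consider the finest dominated splitting over $K$. Suppose first that on each bundle the
exponents of $\mu$ are all negative or all positive. Then $\mu$ is approximated by
homoclinically related periodic orbits~\cite[Proposition~1.4]{C2}. Their class contains $K$,
hence equals $H(p)$, and we are done. Otherwise exactly one bundle $G$ carries both an exponent
$\le0$ and an exponent $\ge0$. We call it the \emph{critical bundle}, and we write the splitting as
\[
T_KM=E\oplus G\oplus F .
\]
The exponents of $\mu$ are negative on $E$ and positive on $F$. Either bundle may be zero, and
the zero bundle counts as expanded.

\begin{theoa}
The measure $\mu$ is approximated inside $H(p)$ provided both of the following hold.
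\begin{itemize}
\item[(I)] $\dim G=1$, or $F$ is expanded.
\item[(II)] $H(p)$ is Lyapunov stable, or $K$ carries an ergodic measure whose exponents along
$G$ are all negative.
\end{itemize}
\end{theoa}

For a Lyapunov stable class in any dimension, this also covers the measures whose support is
uniquely ergodic or has no dominated splitting. Question~\ref{q} remains open when (I) or (II)
fails. For a Lyapunov stable class, this can happen only if $\dim G\ge2$ and $\dim F\ge2$.

Condition (II) provides the way back to the class. The heart of the paper is the way out of it,
which needs only (I).

\begin{theob}
Assume (I). For any neighborhoods $\U$ of $f$ and $\W$ of $(\mu,K)$, there is $g\in\U$, equal to
$f$ near $P$, with a hyperbolic periodic orbit $O\in\W$ such that
$W^u(P,g)\cap W^s(O,g)\ne\emptyset$.

If $\dim G=1$ and $O_k\to(\mu,K)$ are periodic orbits of $f$ with negative exponent along $G$,
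then for infinitely many $k$ one can take $O=O_k$, with $g=f$ near $O$.
\end{theob}

We will use two connecting lemmas. The first is due to Hayashi~\cite{H,WX}. The uniformity of
its constants is from~\cite{Wen}, and the form with several balls is from~\cite{BC}; see
also~\cite{C3}.

\begin{lemma}\label{connect}
For any neighborhood $\U$ of any diffeomorphism, there are a smaller neighborhood $\U'$ and
constants $L\ge1$, $\rho>1$, $r_0>0$ with the following property. Let $g\in\U'$. Let
$B_i=\overline B(x_i,r_i)$, $r_i<r_0$, be finitely many balls such that the sets $g^k(B_i)$,
$0\le k\le L$, are pairwise disjoint, and let $\Omega$ be the union of these sets. Let
$z_0,\dots,z_\ell$ be points with $z_0,z_\ell\notin\Omega$ such that, for each $n<\ell$, the
points $g(z_n)$ and $z_{n+1}$ either coincide or lie in the same ball $B(x_i,r_i/\rho)$.
Then $z_\ell$ is on the forward orbit of $z_0$ for some $g'\in\U$ equal to $g$ outside $\Omega$.
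\end{lemma}

We call $B_i$ a \emph{box}, $B(x_i,r_i/\rho)$ its \emph{core} and $\bigcup_{k=0}^Lg^k(B_i)$ its
\emph{tube}. Suppose that the tubes avoid two hyperbolic periodic orbits, and that the sequence
goes from the unstable manifold of the first to the stable manifold of the second. Prolonging
the sequence at both ends, we see that these manifolds meet for $g'$.

\begin{lemma}[\cite{BC,C1}]\label{pseudo}
Assume that all periodic orbits of $g$ are hyperbolic, and that $x\dashv y$ through
pseudo-orbits contained in a compact set $X$. Then $y$ is on the forward orbit of $x$ after an
arbitrarily small $C^1$ perturbation. Its support can be chosen to avoid any given invariant
compact set disjoint from $X$.
\end{lemma}

We will also use the following generic properties.
\begin{itemize}
\item[(G1)] All periodic orbits are hyperbolic, $H(p)=\C(p)$, and
$\overline{W^u(P)}=\{z:p\dashv z\}$; see~\cite{BC}.
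\item[(G2)] $(\mu,K)$ is a limit of periodic orbits of $f$; see~\cite{ABC}. If $\dim G=1$, their
exponent along $G$ can be taken negative, by Franks' lemma~\cite{F} and a Baire argument.
\item[(G3)] If $f$ is a limit of diffeomorphisms $g$ with a heterodimensional cycle between
$p_g$ and a periodic point of index $i$, then $H(p)$ contains a periodic point of index $i$;
see~\cite[Section~2.4]{CCGWY}.
\item[(G4)] If $H(p)$ is Lyapunov stable, then $W^u(P_g)\subset\C(p_g)$ for all $g$ near $f$.
\item[(G5)] Suppose that $\{z:z\dashv p\}$ contains a $C^1$ disc centered at $x$. Then for a
smaller disc $D$ centered at $x$ and all $g$ near $f$, the set $\{z:z\dashv p_g\}$ contains a
disc which tends to $D$ in the $C^0$ topology as $g\to f$.
\item[(G6)] Let $\W$ belong to a fixed countable basis of the space of pairs. Suppose that $f$
is a limit of diffeomorphisms $g$ with a hyperbolic periodic orbit $O\in\W$ such that
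$O_{g'}\subset\C(p_{g'})$ for all $g'$ near $g$. Then $H(p)$ contains a periodic orbit in $\W$.
\end{itemize}
The last three follow from Baire's theorem, because the relation $\dashv$ is closed in
$(x,y,g)$. Indeed, (G4) and (G6) say that $f$ avoids the boundaries of countably many closed or
open sets. For (G5), fix a countable basis of product charts. In each chart, the $1$-Lipschitz
graphs contained in $\{z:z\dashv p_g\}$ form a compact set. This set is upper semicontinuous in
$g$, hence continuous at generic $f$.

\begin{proof}[Proof of the Main Theorem from Theorems A and B]
Far from tangencies we have $\dim G=1$, by~\cite[Corollary~1.3]{C2}. This gives case 3. It also
gives case 4, after replacing $f$ by $f^{-1}$ if the hyperbolic measure has a positive exponent
along $G$.

In cases 1 and 2, either $\dim G=1$ or $\dim F\le1$. So it is enough to show that $F$ is
expanded when $\dim F=1$. If it is not, some ergodic measure $\nu$ on $K$ has exponent $\le0$
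along $F$. Since $H(p)$ contains no sink, this exponent is zero and $\nu$ is not periodic. Thus
$F$ is the critical bundle of $\nu$, and $\nu$ is a limit of sinks by (G2). Theorem~B, applied to
$\nu$, gives $g$ arbitrarily close to $f$ such that $W^u(P,g)$ meets the basin of a sink. This
contradicts (G4).
\end{proof}

In the next sections we prove Theorems A and B. For nearby points we write $z-x$ for
$\exp_x^{-1}z$ and $x+v$ for $\exp_xv$, and we identify their tangent spaces by parallel
transport. We fix a Lipschitz constant $\Lambda\ge2$ for $g^{\pm1}$, valid for all $g$ near $f$.

\section{Existence of a robust way back to the class}

We recall a standard fact; see~\cite[Section~8]{ABC}. Let $E'\oplus F'$ be a dominated
splitting. Suppose that
$\prod_{i<n}\|Df^q|_{E'(f^{iq}x)}\|\le C\lambda^n$ for all $n$, where $\lambda<1$. Then $x$ has a
stable disc tangent to $E'$, whose size depends only on $C,\lambda,q$. The size is also uniform
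for nearby orbits of nearby diffeomorphisms that satisfy the same bound. If an ergodic measure
has negative exponents along $E'$, almost every point satisfies such a bound.

When $\dim G=1$, let $\varphi=\log\|Df|_G\|$ on the maximal invariant set of a small
neighborhood of $K$, and let $S_n\varphi$ be its Birkhoff sums. Then $\int\varphi\,d\mu=0$. The
next lemma is the usual selection of bi-Pliss points, as in~\cite{W2}.

\begin{lemma}\label{bipliss}
Assume that $\dim G=1$ and that $\int\varphi\,d\nu>0$ for an ergodic measure $\nu$ on $K$. Let
$O_k\to(\mu,K)$ be periodic orbits of $f$. After passing to a subsequence, there are points
$o_k\in O_k$ converging to some $x\in K$ such that:
\begin{enumerate}
\item $x$ has an unstable disc tangent to $G\oplus F$;
\item the points $o_k$ satisfy the bound above along $E$, with uniform constants.
\end{enumerate}
In particular $p\dashv O_k$ for large $k$.
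\end{lemma}

\begin{proof}
Take $0<b<\int\varphi\,d\nu$, small compared with the rate of domination between $E$ and $G$.
By the maximal ergodic theorem, some $x'\in K$ satisfies $S_n\varphi(f^{-n}x')\ge bn$ for all
$n\ge0$. Choose $o_k'\in O_k$ converging to $x'$.

The exponent of $O_k$ along $G$ tends to $0$. Hence for large $k$ the function
$t\mapsto S_t\varphi(o_k')-bt$ attains its maximum over $t\ge0$ at some $t_k$. The point
$o_k=f^{t_k}(o_k')$ satisfies $S_n\varphi(o_k)\le bn$ for all $n\ge0$, and
$S_n\varphi(f^{-n}o_k)\ge bn$ for $0\le n\le t_k$. The first inequality and the domination give
item 2.

Pass to a subsequence along which $o_k\to x$, and $t_k$ is constant or tends to infinity. In both
cases $S_n\varphi(f^{-n}x)\ge bn$ for all $n\ge0$, which gives item 1. Finally, the unstable disc
of $x$ meets the stable disc of $o_k$ for large $k$.
\end{proof}

\begin{lemma}\label{back}
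Assume (I) and (II). If $\U$ and $\W$ are small, then $g$ and $O$ in Theorem~B can be chosen with
the following property: for every $g'$ near $g$ such that $W^u(P_{g'})$ meets $W^s(O_{g'})$, we
have $O_{g'}\subset\C(p_{g'})$.
\end{lemma}

\begin{proof}
If $H(p)$ is Lyapunov stable, this follows from (G4). Otherwise let $\nu$ be the measure given
by (II). We must show that $O_{g'}\dashv p_{g'}$.

If $\dim G\ge2$, then $F$ is expanded, and we let $x$ be a typical point of $\nu$. If $\dim G=1$,
we apply Lemma~\ref{bipliss} to $f^{-1}$ and the orbits given by (G2). This gives $x$ and a
subsequence, which we use in Theorem~B.

In both cases $x\in K$ has a stable disc tangent to $E\oplus G$, and this disc lies in
$\{z:z\dashv p\}$. Moreover $O_{g'}$ has a point close to $x$ with an unstable disc of uniform
size, tangent to a thin cone around $F$. By a degree argument, this unstable disc meets the disc
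given by (G5). Hence $O_{g'}\dashv p_{g'}$.
\end{proof}

\section{The perturbation to reach a periodic orbit when $\dim G=1$}

In this section we prove Theorem~B when $\dim G=1$. Let $(O_k)$ be as in its statement.

If $O_k\subset\overline{W^u(P)}$, then $W^u(P)$ accumulates at a point of
$W^s(O_k)\setminus O_k$, and Lemma~\ref{connect} with one box concludes. By (G1) and
Lemma~\ref{bipliss}, we may therefore assume that $O_k\cap\overline{W^u(P)}=\emptyset$ for all
large $k$, and that
\begin{equation}\label{onesided}
\int\varphi\,d\nu\le0\quad\text{for every invariant measure $\nu$ on $K$.}
\end{equation}
Write $O=O_k$; the symbol $o(\cdot)$ refers to $k\to\infty$. We will push an unstable disc
towards $O$, changing the target whenever another point of $O$ comes closer.

Let $L,\rho$ be given by Lemma~\ref{connect}. Choose $q>L$ such that $h=f^q$ and
$\sigma=\|Dh|_G\|$ satisfy $\|Dh|_E\|\le\sigma/10$ and $\m(Dh|_F)\ge10\sigma$ on $K$. Extend the
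splitting and $\sigma$ continuously to a neighborhood of $K$. In this section we measure a small
vector by the largest norm of its three components.

A \emph{disc of radius $D$ centered at $z$} is a set $z+\operatorname{graph}\psi$, where $\psi$
is a $\frac1{10}$-Lipschitz map from the ball of radius $D$ in $F(z)$ to $(E\oplus G)(z)$ and
$\psi(0)=0$. It is \emph{admissible} if
\begin{itemize}
\item[(a)] some $c\in O$ satisfies $c-z\in(E\oplus G)(z)$ and $|c-z|\le D$;
\item[(b)] its distance to $O$ is at least $D/10$.
\end{itemize}

\paragraph{Selecting an admissible disc.}
Let $\Delta'$ be a small disc of radius $8D'$ centered at $z'$ and disjoint from $O$. Suppose that
$(z',D')$ satisfies (a). If the concentric disc of radius $D'$ does not satisfy (b), then
$(z'',D'/2)$ satisfies (a) for some $z''\in\Delta'$ within $2D'$ of $z'$. We repeat the argument
with $(z'',D'/2)$. The centers move by at most $4D'$ in total, so we stay inside $\Delta'$. The
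process stops at an admissible disc whose radius lies between $\min(D',d(\Delta',O))$ and $D'$.

\paragraph{One step.}
Let $\Delta$ be admissible, with data $z,D,c$, and write $\sigma=\sigma(z)$. Then $h(\Delta)$
contains a disc of radius $9\sigma D$ centered at $h(z)$. The vector $h(c)-h(z)$ has norm at most
$\sigma D+o(D)$, and its $F$-component is $o(D)$. For small constants $\e,\beta>0$ to be chosen,
we allow two kinds of step.
\begin{itemize}
\item In a \emph{free step}, we keep this disc and put $D'=(1+\beta)\sigma D$.
\item In a \emph{pushing step}, we translate it by $\e(h(c)-h(z))$ and put $D'=(1-\e/2)\sigma D$.
\end{itemize}
After moving the center by $o(D)$ inside the disc, the selection applies. It gives an admissible
disc of radius at most $D'$. By (b), its radius is at least $D/C$ if $\e$ is small. Here $C$ does
not depend on $\e$, $\beta$ or $k$.

\paragraph{The boxes.}
Fix a non-periodic point $x\in K$ with an unstable disc tangent to $F$; almost every point for
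$\mu$ will do. This disc lies in $\overline{W^u(P)}$ by (G1), so it misses $O$. By the selection,
it contains an admissible disc $\Delta_0$ of radius $D_0=o(1)$, close to $x$. Successive steps
give admissible discs $\Delta_n$ with centers $z_n$ and radii $D_n$.

Every point of $\Delta_n$ is the end of a pseudo-orbit $w_i\in\Delta_i$, $0\le i\le n$, of $h$,
which jumps only at the pushing steps. We put a box of radius $D_i/C_1$ around $w_i$ for $i=0$ and
after each pushing step. By (a) and (b), for suitable constants $C_1,C_2\ge1$ independent of $\e$
and $\beta$, the distance to $O$ of any point of its tube lies in $[D_i/C_2,C_2D_i]$. We now fix
$\e$ so small that each jump takes place in the core of its box.

\paragraph{Choosing the steps.}
By~\eqref{onesided}, there is $C_3\ge1$ such that $\prod_{i<n}\sigma(x_i)\le C_3e^{\e n/4}$ along
all sufficiently fine pseudo-orbits $(x_i)$ of $h$ near $K$. Hence $n$ consecutive pushing steps
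multiply the radius by at most $C_3e^{-\e n/4}$. Fix $N_0$ with $C_3e^{-\e N_0/4}<C_2^{-2}$.

Let $\Pi$ consist of $P\cap K$ and of the periodic points of $K$ of period at most $q(N_0+1)$.
It is a finite set. Its points are hyperbolic, so by~\eqref{onesided} their exponent along $G$
is negative. We can thus fix $\beta$, an integer $N_1$ and a neighborhood $W$ of $\Pi$ such that
$N_1$ free steps starting in $W$ multiply the radius by at most $(2C_2C_3)^{-2}$. We also
require $x\notin\overline W$.

The rule is as follows. If the current center is in $W$, we make $N_1$ free steps. Otherwise we
make one pushing step. Then $D_n/D_0$ is bounded independently of $k$, so the construction can
be continued forever, and $D_n\to0$.

Suppose that the tubes at times $i<j$ meet. Then $D_j\ge D_i/C_2^2$. So there is no free step
between $i$ and $j$, and $j-i\le N_0$. It follows that $w_i$ returns $o(1)$-close to itself in at
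most $q(N_0+1)$ iterates of $f$. Hence $w_i$ is $o(1)$-close to $\Pi$. For large $k$, this
contradicts the rule, or the choice of $W$ if $i=0$. In the same way, each box is disjoint from
its first $L$ iterates, and its tube avoids $P$.

Each point of $O$ has a stable disc tangent to a thin cone around $E\oplus G$. Since $D_n\to0$,
property (a) shows that $\Delta_n$ meets $W^s(O)$ for large $n$. Take $w_n$ in this intersection.
As $w_0\in\overline{W^u(P)}$, the manifold $W^u(P)$ enters the first core. Lemma~\ref{connect} now
gives Theorem~B in this case.

\section{Existence of chains of directions in the critical bundle}

In Sections 5, 6 and 7 we prove Theorem~B when $F$ is expanded. When $\dim G\ge2$, one has to
approach the periodic orbit along a well chosen direction. We can then no longer change the
target, and we will construct the periodic orbit ourselves.

For $0<\kappa<1/2$, a \emph{$\kappa$-chain} over $x$ is a sequence of non-zero vectors
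$v_i\in(E\oplus G)(f^ix)$ such that $|v_{i+1}-Df\,v_i|\le\kappa|Df\,v_i|$. The next lemma builds on
Ma\~n\'e's argument for exchanging directions; see~\cite{BV}.

\begin{lemma}\label{flex}
For every $\kappa$ and $\mu$-almost every $x$, the following holds for all large $m$. Any
non-zero vector of $(E\oplus G)(x)$ is joined to any line of $G(f^mx)$ by a $\kappa$-chain.
\end{lemma}

\begin{proof}
Put $\chi=\frac12\log(1+\kappa^2)$. We first show that there is $\ell_0$ with the following
property.
\begin{itemize}
\item[($*$)] If $\ell\ge\ell_0$ and $u,v$ are unit vectors of $E\oplus G$ at the same point with
$|Df^\ell v|>e^{-\chi\ell}|Df^\ell u|$, then a $\kappa$-chain joins $u$ to the line of
$Df^\ell v$.
\end{itemize}
Write $u_i=Df^iu$ and $v_i=Df^iv$. If the sine of their angle is at most $\kappa$ for some
$1\le i\le\ell$, we jump at that time. Otherwise $|u_i+tv_i|\ge\kappa\max(|u_i|,|tv_i|)$ for all
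$t$ and all such $i$. Put $t_i=\kappa\Lambda^{-2}(1+\kappa^2)^{i-1}$. Then
\[
u,\quad u_1+t_1v_1,\quad\dots,\quad u_{\ell-1}+t_{\ell-1}v_{\ell-1},\quad t_{\ell-1}v_\ell
\]
is a $\kappa$-chain as soon as $|u_\ell|\le\kappa^2t_{\ell-1}|v_\ell|$. This proves ($*$).

Let $x$ be typical and $u\ne0$. Let $\lambda$ be the smallest forward Lyapunov exponent of a
vector that can be reached from $u$, at any time. Write $G=G^-\oplus G^+$, where $G^+$ is the sum
of the Oseledets spaces in $G$ with exponent $\ge\lambda$. Starting from a vector of exponent
$\lambda$, the hypothesis of ($*$) holds for each unit $v\in G^+$ and some $\ell$. It is open in
$v$. By compactness, all lines of $G^+(f^nx)$ can be reached for all large $n$.

Suppose that $G^-\ne0$. The splitting $G^-\oplus G^+$ is not dominated, since it would otherwise
extend to $K$. So on a set of positive measure, the hypothesis of ($*$) holds with $\ell=\ell_0$
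for some pair of unit vectors in $G^+\times G^-$. The orbit of $x$ visits this set at arbitrarily
large times. Thus we can reach a vector of $G^-$, contrary to the definition of $\lambda$.
Hence $G^+=G$.

Finally, a $\kappa/2$-chain becomes a $\kappa$-chain when its first vector is moved slightly.
By compactness of the unit sphere, the time can be chosen independently of $u$.
\end{proof}

We will turn chains into orbits by means of the following form of Lemma~\ref{connect}.

\begin{lemma}\label{whitney}
Given $\U$, there is $\kappa_0>0$ with the following property. Let $g\in\U'$ have hyperbolic
periodic orbits $P$ and $O$. Let $(z_n)_{n\ge0}$ start in $W^u(P)$ and eventually be an orbit in
$W^s(O)$. Put $d_n=d(z_n,O)$, and assume that
\begin{enumerate}
\item $0<d_n<\kappa_0$ and $d(g(z_n),z_{n+1})\le\kappa_0d_n$;
\item the balls $B(z_n,d_n/10)$ are pairwise disjoint and avoid $P$.
\end{enumerate}
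Then $W^u(P)$ meets $W^s(O)$ for some $g'\in\U$ equal to $g$ near $P\cup O$.
\end{lemma}

\begin{proof}
We have $(2\Lambda)^{-1}\le d_{n+1}/d_n\le2\Lambda$. Keep the points $z_n$ with $n$ divisible by
$L+1$, and follow the orbit of $g$ between them. There are finitely many jumps, and the jump at
$z_n$ is at most $C\kappa_0d_n$, where $C=C(\Lambda,L)$. At each jump, put a box of radius
$d_n/(20(2\Lambda^2)^L)$. If $\kappa_0$ is small, the jump is in the core, and the $k$-th iterate
of the box lies in $B(z_{n+k},d_{n+k}/10)$ for $0\le k\le L$. So Lemma~\ref{connect} applies.
\end{proof}

\section{The perturbation to get a well separated periodic orbit}

We close a typical orbit by a perturbation whose support is much smaller than the gaps between
the points of the closed orbit. We also need these gaps to decrease only slowly in the future.
The scheme is Pugh's~\cite{Pu,WX}: select a return, and spread the closing over many iterates.
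Three lemmas prepare the selection. We write $y_n=f^n(y)$ and
\[
\gamma_T(y)=\min_{1\le k\le T}d(y,y_k).
\]
The first lemma is a version of Pliss' lemma for the function $\gamma_T$.

\begin{lemma}\label{pliss}
For $\theta>0$ and $T\ge1$, let $Z_T$ be the set of points $y$ such that
$\gamma_T(y_n)\ge e^{-\theta n}\gamma_T(y)$ for all $n\ge0$. Then
$\mu(Z_T)\ge\theta/(\theta+\log\Lambda)$.
\end{lemma}

\begin{proof}
A bounded function of the form $\psi\circ f-\psi$, with $\psi$ measurable and finite, has zero
integral. Applied to $\psi=\log\gamma_T$, this gives $\frac1n\log\gamma_T(y_n)\to0$ almost
everywhere. Hence $A(y)=\inf_{n\ge0}e^{\theta n}\gamma_T(y_n)$ is positive almost everywhere. The
function $\log A\circ f-\log A$ takes values in $[-\theta,\log\Lambda]$, equals $-\theta$ outside
$Z_T$, and has zero integral. The bound follows.
\end{proof}

The second lemma provides the norm in which returns will be compared. Lowering weights in order
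to bound the numbers $\ell_s$ below is a device from numerical linear algebra~\cite{CLM}.

\begin{lemma}\label{weights}
Let $A_s$, $s\in I$, be finitely many linear isomorphisms from a $d$-dimensional Euclidean space
to Euclidean spaces. Let $b_s>0$, and let $\eta>0$ satisfy $\#I>d/\eta^2$. There are weights
$0<\omega_s\le b_s$, equal to $b_s$ for all but at most $d/\eta^2$ indices, such that the
Euclidean norm defined by
\[
\|w\|^2=\min\Big\{\sum_s|\xi_s|^2/\omega_s^2\ :\ \sum_sA_s^{-1}\xi_s=w\Big\}
\]
has the following properties.
\begin{enumerate}
\item $\|w\|\le\eta|A_sw|/\omega_s$ for all $w$ and $s$.
\item The minimizing vectors satisfy $|\xi_s|\le\eta\,\omega_s\|w\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_s=A_s^{-1}(A_s^{-1})^*$, $\omega_s^2=e^{t_s}$ and $Q=\sum_se^{t_s}M_s$. On the set where
$t_s\le2\log b_s$ for all $s$, consider $\Phi=\log\det Q-\eta^2\sum_st_s$. With
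$t^*=\max_st_s$, we have
\[
\Phi\ge(d-\eta^2\#I)\,t^*+\eta^2\sum_s(t^*-t_s)-\text{const}.
\]
So $\Phi$ attains its minimum. At a minimum, the numbers
$\ell_s=\omega_s^2\operatorname{tr}(Q^{-1}M_s)$ satisfy $\ell_s\le\eta^2$, with equality when
$\omega_s<b_s$. Since $\sum_s\ell_s=d$, there are at most $d/\eta^2$ such indices.

We have $\|w\|=|Q^{-1/2}w|$ and $\xi_s=\omega_s^2(A_s^{-1})^*Q^{-1}w$. Both items follow, because
the operator $\omega_sQ^{-1/2}A_s^{-1}$ has norm at most $\sqrt{\ell_s}\le\eta$.
\end{proof}

Let $\|\cdot\|_y$ be a continuous family of Euclidean norms on $T_yM$, for $y$ in a compact set
$Y$. Put $\delta_k(y)=\|y_k-y\|_y$, with the value $+\infty$ when $y_k$ is beyond the injectivity
radius. Given $T$ and $\zeta>0$, we call $\tau\in[1,T]$ a \emph{clean return} of $y$ if
\[
\delta_\tau(y)\le2\min_{1\le k\le T}\delta_k(y)
\qquad\text{and}\qquad
\delta_k(y)\ge(1+\zeta)\delta_\tau(y)\quad\text{for }0<k<\tau .
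\]

\begin{lemma}\label{clean}
There is $C_d$, depending only on $d$, such that for small $\zeta$ and all large $T$, the points
of $Y$ without a clean return have measure at most $C_d\,\zeta\log(1/\zeta)$. How small $\zeta$
must be also depends only on $d$.
\end{lemma}

\begin{proof}
Call these points \emph{bad}. Let $y$ be bad, and let $\delta=\delta(y)$ be the minimum above,
attained at time $k_0$. As long as $\delta_{k_i}\le2\delta$, there is $k_{i+1}<k_i$ with
$\delta_{k_{i+1}}<\delta_{k_i}+2\zeta\delta$. This cannot go on forever. So there are at least
$1/(5\zeta)$ times $k\le T$ for which the numbers $\delta_k$ lie in $[\delta,2\delta]$ and differ
pairwise by at least $2\zeta\delta$.

Discard a subset of $Y$ of measure at most $\zeta$. We may then assume that $Y$ is a finite union
of compact sets lying in disjoint charts, and that each chart has a constant Euclidean norm
within a factor $2$ of the norms $\|\cdot\|_y$. We may also assume that $\delta(y)\to0$ uniformly
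as $T\to\infty$.

Take an orbit segment of length $2T$, and consider its points in one chart. Among them choose an
increasing sequence of maximal $2^{-l}$-separated sets $\mathcal N_l$. Put
$j=\lceil\log_2(8/\zeta)\rceil$.

Let $y$ be a bad point in the first half of the segment, with $2^{-l-1}<\delta(y)\le2^{-l}$. The
returns found above lie within $4\cdot2^{-l}$ of $y$ and are $\zeta2^{-l-1}$-separated. So they
are close to distinct points of $\mathcal N_{l+j}$. The number of points of $\mathcal N_l$ within
$5\cdot2^{-l}$ of $y$ is bounded in terms of $d$. Hence at least $1/(10\zeta)$ points of
$\mathcal N_{l+j}\setminus\mathcal N_l$ lie within $5\cdot2^{-l}$ of $y$. We charge these points
to $y$.

A given point can be charged for at most $j$ values of $l$. The bad points of the first half with
the same $l$ are $2^{-l-2}$-separated, since of any two of them the later is a return of the
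earlier. So the number of charges of a given point, for each $l$, is bounded in terms of $d$.
Therefore the first half contains at most $C_d\,\zeta\log(1/\zeta)\,T$ bad points. We conclude by
integrating over the initial point of the segment.
\end{proof}

\paragraph{Choice of the constants.}
We may shrink $\U$ so that a thin cone field around $F$, defined on a neighborhood $V_0$ of $K$,
is preserved and expanded by a fixed iterate of every $g\in\U$. Let $\U'$ and $\kappa_0$ be given
by Lemmas~\ref{connect} and~\ref{whitney}. The implicit constants in $O(\kappa)$ depend only on
$f$ and $K$. We make the following choices, in this order.

\smallskip
\emph{(1)} Choose $\kappa>0$ so small that the terms $O(\kappa)$ below are less than $\kappa_0$.
We also choose it, together with a neighborhood $\U_1$ of $f$, so that all $O(\kappa)$-perturbations
of elements of $\U_1$ belong to $\U'$. Apply Lemma~\ref{connect} to $\U_1$ to get $\U_1'$ and $L_1$.

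Fix $R$ such that, for small $r$, a point can be moved by any distance at most $r$ by a
diffeomorphism $\phi$ with the following properties. It is supported in the ball of radius $Rr$
around that point, it moves no point by more than $r$, and it is $\kappa$-close to the identity
in the $C^1$ topology. We also require that composing $f$ with any number of such maps, with
disjoint supports, gives an element of $\U_1'$.

\smallskip
\emph{(2)} Choose $0<\theta<\kappa/10$ such that the exponents of $\mu$ along $E$ are less than
$-4\theta$. Put $\alpha=\theta/(\theta+\log\Lambda)$. Choose $m$, $C_0$ and a set $\Gamma\subset K$
with $\mu(\Gamma)>1-\alpha/100$ such that, for $x\in\Gamma$, Lemma~\ref{flex} holds with this
$m$, and
\begin{equation}\label{osel}
\|Df^n|_{E(x)}\|\le C_0e^{-4\theta n},\qquad |Df^ne(x)|\le C_0e^{\theta n}\qquad(n\ge0)
\end{equation}
for some unit vector $e(x)\in G(x)$. Choose $\zeta$ with $C_d\,\zeta\log(1/\zeta)<\alpha/10$.

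\smallskip
\emph{(3)} From now on, $C$ denotes constants that depend only on $f,K,P,m,C_0$. Choose $\eta$ so
small that
\begin{equation}\label{eta}
CR\eta\le\kappa\zeta
\end{equation}
for each of the finitely many such constants that we shall use.

\smallskip
\emph{(4)} Choose $n_1$ large, then $N$ much larger, and put $t=N-n_1$. For $y\in K$ define
\[
I=\{0\le s\le N-m:\ y_s\in\Gamma\},\qquad A_n=Df^n(y),\qquad b_s=1/\m(Df^{N-s}|_{G(y_s)}).
\]
When $\#I\ge N/2$, Lemma~\ref{weights} gives weights $\omega_s$ and a norm $\|\cdot\|_y$, which we
choose measurably in $y$. By the theorems of Birkhoff, Lusin and Egorov, there is a compact set
$Y\subset K$ of non-periodic points, with $\mu(Y)>1-\alpha/10$, on which:
\begin{itemize}
\item $y_t$, $y_N$ and $y_{N+m}$ belong to $\Gamma$;
\item $\#I\ge N/2$, and more than $d/\eta^2$ elements of $I$ are at least $N-n_1/3$;
\item $I$ and the weights depend continuously on $y$;
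\item the orbit segments starting at $y$ converge uniformly to $(\mu,K)$, and
$\gamma_T(y_t)\to0$ uniformly as $T\to\infty$.
\end{itemize}

\smallskip
\emph{(5)} Finally let $T$ be large. The symbol $o(\cdot)$ now refers to $T\to\infty$, and
$\epsilon_N$ denotes positive constants independent of $T$. By Lemmas~\ref{pliss}
and~\ref{clean}, there is $y\in Y$ with $y_t\in Z_T$ which has a clean return $\tau$. We write
$\|\cdot\|$ for $\|\cdot\|_y$, and we put
\[
\delta=\|y_\tau-y\|,\qquad\gamma=\gamma_T(y_t),\qquad a=e^{-\theta n_1}\gamma .
\]

\begin{lemma}\label{cost}
If $n_1$ and $N$ are large enough, then $\delta\le2a$.
\end{lemma}

\begin{proof}
Let $k\le T$ realize $\gamma_T(y_t)$, and write $y_k-y=w'+w''$ with $w'\in E$ and
$w''\in G\oplus F$. Then $|A_tw'|$ and $|A_tw''|$ are at most $C\gamma$.

There is $s\in I$ with $s\ge N-n_1/3$ and $\omega_s=b_s$. By~\eqref{osel} at $y_t$ and at $y_s$,
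\[
\|w'\|\le|A_sw'|/b_s\le C\gamma\,e^{-4\theta(s-t)}e^{\theta(N-s)}
\le C\gamma\,e^{-7\theta n_1/3}.
\]
This is at most $a/2$ if $n_1$ is large.

By domination, $|A_sw''|\le Cb_s|A_Nw''|\le Cb_s\Lambda^{n_1}\gamma$ for every $s\in I$. Split
$w''$ into equal parts over the $J\ge N/2-d/\eta^2$ indices with $\omega_s=b_s$. This gives
$\|w''\|\le C\Lambda^{n_1}\gamma/\sqrt J$, which is at most $a/2$ if $N$ is large.

Thus $\delta_k(y)\le a$, and $\delta\le2a$ because $\tau$ is clean.
\end{proof}

In particular $\delta\to0$ and $\tau\to\infty$ as $T\to\infty$.

\paragraph{Closing the orbit.}
Let $(\xi_s)$ be the minimizing vectors for $w=y_\tau-y$. Put
\[
u_n=\sum_{s\in I,\ s\ge n}A_s^{-1}\xi_s,\qquad
c_n=f^n(y+u_n)\ \ (0\le n\le N),\qquad c_n=y_n\ \ (N\le n\le\tau).
\]
Then $\|u_n\|\le\delta$, $u_N=0$ and $c_0=y_\tau=c_\tau$. Extend $(c_n)$ periodically and let
$O=\{c_n\}$. For large $T$ we have $O\in\W$.

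The sequence $(c_n)$ is an orbit of $f$ except at the times $s\in I$. At such a time,
$f^{-1}(c_{s+1})$ is within $2\eta\omega_s\delta$ of $c_s$, by Lemma~\ref{weights}. We call
$S_s=\overline B(c_s,2R\eta\omega_s\delta)$ the \emph{site} at time $s$.

\begin{lemma}\label{gaps}
\begin{enumerate}
\item Let $0\le n\le N$ and $z=f^n(y+u)$ with $\|u\|\le(1+\zeta/2)\delta$. Then
$d(z,O\setminus\{c_n\})\ge\epsilon_N\delta$. Moreover, for every $s\in I$ with $s\le n$,
\[
d(z,O\setminus\{c_n\})\ge\Lambda^{-(n-s)}\,\frac{\zeta\omega_s\delta}{4\eta}.
\]
\item For every $n\ge N$, we have $d(c_n,O\setminus\{c_n\})\ge\frac\delta2e^{-\theta(n-N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Y$ is compact and has no periodic point, any bounded number of iterates of $y$ are at
distances from each other that are bounded below independently of $T$.

For item 1, a point of $O\setminus\{c_n\}$ close to $z$ is therefore of the form $f^n(y_k)$ with
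$0<k<\tau$. As $\tau$ is clean, $\|(y_k-y)-u\|\ge\zeta\delta/2$. This gives the first bound. By
item 1 of Lemma~\ref{weights}, the points $f^s(y_k)$ and $f^s(y+u)$ are at distance at least
$(1-o(1))\zeta\omega_s\delta/(2\eta)$. This gives the second bound.

For item 2, first take $N\le i<j<\tau$. Since $y_t\in Z_T$, Lemma~\ref{cost} gives
\[
d(c_i,c_j)\ge\gamma_T(y_i)\ge ae^{-\theta(i-N)}\ge\tfrac\delta2e^{-\theta(i-N)}.
\]
This is the required bound if $c_n$ is one of these two points, because then $n\ge i$.

Next take a pair with an index in $[0,N)$. By item 1 its distance is at least $\epsilon_N\delta$.
This is enough unless $n-N$ is bounded independently of $T$. In that case, $c_n$ is at a distance
from $c_0,\dots,c_{N-1}$ that is bounded below independently of $T$.
\end{proof}

The sites are pairwise disjoint and avoid $P$. By item 1 and~\eqref{eta}, we have
$S_s\cap O=\{c_s\}$. By the choice of $R$, there is a diffeomorphism $g_0=f\circ\phi\in\U_1'$, with
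$\phi$ supported in the sites, for which $O$ is a periodic orbit.

\section{The perturbations to get a heteroclinic connection from $P$ to $O$}

The closing may have moved $W^u(P)$. Nevertheless this manifold still enters a site, and
Lemma~\ref{gaps} leaves enough room to steer it from there.

\begin{lemma}\label{entry}
There are $g_1\in\U_1$, $s\in I$ and a non-zero vector $v\in(E\oplus G)(y_s)$ such that
\[
|v|\le CR\eta\omega_s\delta\qquad\text{and}\qquad c_s+v\in W^u(P,g_1).
\]
Moreover $g_1=g_0$ on a neighborhood of $K\cup P$ that does not depend on $T$.
\end{lemma}

\begin{proof}
The center of the first site is an iterate of $y_\tau$, so it belongs to
$K\subset\overline{W^u(P,f)}$. Hence some orbit in $W^u(P,f)$ enters the union of the sites. Let
$z\in S_s$ be its first point there. Then $z\in W^u(P,g_0)$. If $F=0$, we take $v=z-c_s$.

Otherwise, fix a neighborhood $V$ of $K$, independent of $T$, with $V\cup f^{-1}(V)\subset V_0$.
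We take it so small that the closure of $f^{-1}(V)\setminus V$ contains no point of $P$ and no
periodic point of period at most $L_1$.

If the backward orbit of $z$ stays in $V$, then $z$ has an unstable disc of uniform size, tangent
to the cone field and contained in $W^u(P,g_0)$. This disc meets $c_s+(E\oplus G)(y_s)$ at a point
$z'$ within $Cd(z,c_s)$ of $c_s$. We take $g_1=g_0$.

If not, let $j$ be the first integer with $g_0^{-j}(z)\notin V$. Iterate a disc through
$g_0^{-j}(z)$ tangent to the cone field. We obtain a point $z'$ as before, such that
$g_0^{-j}(z')$ is $o(1)$-close to $g_0^{-j}(z)$. Put a box of radius $o(1)$ around $g_0^{-j}(z)$,
with both points in its core. By the choice of $V$, it is disjoint from its first $L_1$ iterates,
and its tube stays at a definite distance from $K\cup P$. Lemma~\ref{connect} gives $g_1$ with
$z'\in W^u(P,g_1)$.

In both cases we put $v=z'-c_s$. The vector $v$ is not zero, since $O$ does not meet
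$W^u(P,g_1)$.
\end{proof}

\paragraph{A pseudo-orbit converging to $O$.}
Starting from $v_s=v$, we define vectors $v_n$ along the orbit of $y$ in four stages.
\begin{itemize}
\item From $s$ to $s+m$, follow a $\kappa$-chain to a line of $G(y_{s+m})$ that is most contracted
by $Df^{N-s-m}$.
\item From $s+m$ to $N$, put $v_{n+1}=Df\,v_n$.
\item From $N$ to $N+m$, follow a $\kappa$-chain to the line of $e(y_{N+m})$.
\item From $N+m$ to $N+\tau$, put $v_{n+1}=e^{-\kappa}Df\,v_n$.
\end{itemize}
The point $y_{N+\tau}$ is $o(1)$-close to $y_N$. So after a relative change $o(1)$, we may regard
$v_{N+\tau}$ as a vector of $G(y_N)$. We then repeat the last two stages periodically.
By~\eqref{osel},
\begin{equation}\label{period}
v_{n+\tau}=\lambda v_n\quad\text{for }n\ge N+m,\qquad\text{where }
|\lambda|\le Ce^{-(\kappa-\theta)\tau}.
\end{equation}
For $n\ge s$, put $z_n=c_n+v_n$ and $d_n=d(z_n,O)$. We check the hypotheses of
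Lemma~\ref{whitney}.

\paragraph{The distance to $O$.}
For $s\le n\le N$ we have $|Df^{-(n-s)}v_n|\le C|v|$. Lemma~\ref{weights} and~\eqref{eta} give
\[
\|A_n^{-1}v_n\|\le C\eta|v|/\omega_s\le CR\eta^2\delta\le\zeta\delta/4 .
\]
So item 1 of Lemma~\ref{gaps} applies to $z_n$. It shows that $d_n=|v_n|$ for $s\le n\le s+m$.
For $s\le n\le N$, it shows that
\begin{equation}\label{window}
d_n\ge\epsilon_N|v_n|,\qquad\text{and}\qquad
d_n\ge\min\Big(|v_n|,\frac{\zeta\omega_n\delta}{4\eta}\Big)\quad\text{if }n\in I.
\end{equation}
By the choice of the line in the first stage, $|v_N|\le C|v|/b_s$. As $\omega_s\le b_s$, this is
at most $CR\eta\delta$. Hence, by~\eqref{osel} and~\eqref{period},
\begin{equation}\label{decay}
|v_n|\le C|v_N|e^{-2\theta(n-N)}\le CR\eta\,\delta\,e^{-2\theta(n-N)}\qquad(n\ge N).
\end{equation}
By~\eqref{eta} and item 2 of Lemma~\ref{gaps}, $|v_n|$ is a small fraction of
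$d(c_n,O\setminus\{c_n\})$ for $n\ge N$. In particular $d_n=|v_n|$ for these $n$.

\paragraph{The jumps.}
We claim that $d(g_1(z_n),z_{n+1})=O(\kappa)d_n$.

At all times, both $g_1(z_n)-c_{n+1}$ and $v_{n+1}$ differ from $Df\,v_n$ by $O(\kappa)|v_n|$.
This proves the claim whenever $d_n=|v_n|$. There remain the times $s+m<n<N$, at which
$v_{n+1}=Df\,v_n$.

If $n\notin I$, the jump is $o(|v_n|)$, hence $o(d_n)$ by~\eqref{window}. If $n\in I$, the map
$\phi$ contributes a further term, at most $2\Lambda\min(\kappa|v_n|,4\eta\omega_n\delta)$. This is
$O(\kappa)d_n$ by~\eqref{window}, because $\eta^2\le\kappa\zeta$.

\paragraph{The balls.}
Suppose that $B(z_i,d_i/10)$ meets $B(z_j,d_j/10)$, with $i<j$. Then $d_j\ge d_i/2$ and
$d(z_i,z_j)\le d_i$.

If $i\ge N$, then $c_i$ is the point of $O$ nearest to $z_j$. So $j\equiv i$ modulo $\tau$, and
$d_j\le C|\lambda|d_i$ by~\eqref{period}. This is a contradiction.

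If $i<N$, then $d_i\ge\epsilon_N|v_N|$ by~\eqref{window}. So $j$ is bounded independently of $T$,
by~\eqref{decay}. But then $c_i$ and $c_j$ are at a definite distance, which is again a
contradiction.

The balls also avoid $P$. This is clear for $n<N$. For $n\ge N$, let $\pi$ be the period of $P$.
Then $d(c_n,c_{n+\pi})\le(\Lambda^\pi+1)\,d(c_n,P)$. Together with item 2 of Lemma~\ref{gaps},
\eqref{decay} and~\eqref{eta}, this gives $d(c_n,P)>2|v_n|$.

\paragraph{End of the proof of Theorem B.}
For $N+m\le n<N+m+\tau$, add to $Dg_1(c_n)$ a map of rank at most one and of norm $O(\kappa)$, so
as to get a linear map $B_n$ with $B_nv_n=v_{n+1}$. Multiply all the $B_n$ by a number $\beta\le1$
very close to $1$, and multiply $v_n$ by $\beta^{n-N-m}$ for $n\ge N+m$. In this way we can make
the product of the $B_n$ hyperbolic without affecting the estimates above.

Franks' lemma~\cite{F} gives an $O(\kappa)$-perturbation $g_2\in\U'$ of $g_1$ that preserves $O$
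and equals $B_n$ near each $c_n$, in exponential charts. We take its support so small that it
avoids $P$ and the backward $g_1$-orbit of $z_s$.

Then $z_s\in W^u(P,g_2)$, and $d(g_2(z),g_1(z))=O(\kappa)\,d(z,O)$ for all $z$. For large $n$, the
sequence $(z_n)$ is an orbit of $g_2$ in $W^s(O)$. Lemma~\ref{whitney} applies, and Theorem~B is
proved.

\section{Last perturbation to put the periodic orbit inside the class}

It remains to make the connection robust. We first complete it to a cycle. The corresponding
step, for a general compact set in place of $O$, is carried out in~\cite{W1,W2}. For a periodic
orbit the proof is short.

\begin{lemma}\label{cycle}
Assume that all periodic orbits of $g$ are hyperbolic. Let $P\ne O$ be two of them, with
$W^u(P)\cap W^s(O)\ne\emptyset$ and $O\dashv P$. Then an arbitrarily small perturbation of $g$ has
heteroclinic orbits from $P$ to $O$ and from $O$ to $P$.
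\end{lemma}

\begin{proof}
Let $\Sigma$ be the closure of an orbit from $P$ to $O$. Take compact fundamental domains
$D^u\subset W^u(O)$ and $D^s\subset W^s(P)$; they are disjoint from $\Sigma$. Take small open
neighborhoods $U_O$ of $O$ and $U_P$ of $P$, such that the heteroclinic orbit stays outside
$\overline{U_P}$ once it has left $U_P$.

Follow a fine pseudo-orbit from $O$ to $P$ until its first visit to $U_P$, and keep the part after
its last visit to $U_O$. This part avoids a fixed neighborhood of $\Sigma$. Indeed, from a point
close to $\Sigma\setminus(U_O\cup U_P)$ it would reach $U_O$ before $U_P$. It also passes near
$D^u$ and later near $D^s$, as near as we wish if $U_O$ and $U_P$ are small.

Passing to limits, we find $u\in D^u$ and $s\in D^s$ with the following property. Arbitrarily
close to them there are points $u'$ and $s'$ such that $u'\dashv s'$ through pseudo-orbits in a
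compact set disjoint from $\Sigma$.

If $u$ and $s$ are on the same orbit, we are done. Otherwise take boxes at $u$ and $s$ whose tubes
are disjoint from each other and from $\Sigma$, and take $u'$ and $s'$ in their cores. By
Lemma~\ref{pseudo}, an arbitrarily small perturbation away from $\Sigma$ puts $s'$ on the forward
orbit of $u'$. The manifolds $W^u(O)$ and $W^s(P)$ still meet the cores. Lemma~\ref{connect} then
connects them without changing $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix a small neighborhood $\W$ of $(\mu,K)$ in the basis of (G6). Theorem~B and Lemma~\ref{back}
give a sequence $g_k\to f$ with hyperbolic periodic orbits $O_k\in\W$ such that $W^u(P,g_k)$ meets
$W^s(O_k)$. We may assume that all the $O_k$ have the same index $i$.

Suppose that $i$ is smaller than the index of $p$. Perturb $g_k$ outside the closure of a
heteroclinic orbit so that all its periodic orbits are hyperbolic. By Lemma~\ref{back} we have
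$O_k\dashv P$. Lemma~\ref{cycle} then gives heterodimensional cycles between $P$ and $O_k$, for
diffeomorphisms converging to $f$. By (G3), $H(p)$ contains a periodic point of index $i$. This
contradicts the choice of $p$.

Hence $\dim W^u(P)+\dim W^s(O_k)\ge d$. An arbitrarily small perturbation of $g_k$ makes the
intersection transverse, and so persistent. By Lemma~\ref{back}, the continuation of $O_k$ then
belongs to the chain recurrence class of the continuation of $p$ for all nearby diffeomorphisms.
By (G6), $H(p)$ contains a periodic orbit in $\W$. Since $\W$ is arbitrarily small, $\mu$ is
approximated inside $H(p)$.
\end{proof}

\end{document}
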